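# Large deviations for Toeplitz quadratic forms of long-memory Gaussian processes and fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large deviation principles for Toeplitz quadratic forms of stationary Gaussian random fields on $\mathbb Z^d$, $d\ge1$, when the spectral density and the generating function may have a pole or a zero at the origin. The generating function may change sign. There are three regimes, and we identify the speed and rate function in each. In dimension one they cover the whole Fox–Taqqu range of exponents. The analysis rests on exact limits for the extreme eigenvalues of a product of two singular multilevel Toeplitz matrices. We apply the results to Whittle's estimator of the memory parameter $\delta$ of a fractional time series. Its local Bahadur efficiency is $1-(1-e\cos^2\pi\delta)_+^2$. Although it is Fisher efficient, it is therefore Bahadur inefficient when $|\delta|>0.2925\ldots$.

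**Keywords:** large deviations; long memory; Gaussian random fields; Toeplitz matrices; Whittle estimator; Bahadur efficiency.

**MSC 2020:** Primary 60F10; Secondary 60G60, 62M15, 47B35.

## 1. Introduction

Many statistics of a stationary Gaussian field are weighted integrals of the periodogram. Sample covariances and the Whittle contrast are examples. Such statistics can be studied through their typical fluctuations or through the probability of an error of fixed size. Under long memory, the first question has been understood since the 1980s. For the second, the general theory is confined to bounded spectral densities in dimension one. This paper treats long memory and higher dimensions.

We observe a field with spectral density $f$ at the $N=n^d$ points of a cubic grid, and integrate the periodogram against a function $g$. The result is a weighted sum of independent $\chi^2_1$ variables. The weights are the eigenvalues of the product $T_n(f)T_n(g)$ of two Toeplitz matrices. Their limiting distribution is known, but it does not determine the tail probabilities, because a single exceptional eigenvalue can change the rate function.

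Suppose that $f\sim c|\theta|^{-\alpha}$ and $g\sim c'|\theta|^{-\beta}$ at the origin, with $c,c'>0$, $-1<\alpha<d$ and $\beta<d$. We obtain the following behavior for the upper tail.

| Exponents | Speed | Limit problem for the top eigenvalue |
|---|---|---|
| $\alpha<1,\ \alpha+\beta\le0$ | $n^d$ | a lattice orthant or the unit cube |
| $\beta>-1,\ 0<\alpha+\beta<d$ | $n^{d-\alpha-\beta}$ | the unit cube |
| $\beta<-1,\ \alpha>1$ | $n^{d+1-\alpha}$ | the faces of the unit cube |

In the second regime we also find the exact rate of the lower tail, which keeps the speed $n^d$ even when $g$ changes sign.

These results determine the tails of Whittle's estimator $\hat\delta_n$ of the memory parameter $\delta\in(-\frac12,\frac12)$ of a fractional time series. In particular,
$$
\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}-\frac{\log\mathbb P(|\hat\delta_n-\delta|\ge\varepsilon)}{n\varepsilon^2}
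=\frac{\pi^2}{12}\Big\{1-\big(1-e\cos^2\pi\delta\big)_+^2\Big\}.\tag{1.1}
$$
The constant $\pi^2/12$ is half the Fisher information, and is the value suggested by the central limit theorem. The second factor is below one exactly when $\cos^2\pi\delta<1/e$. At $\delta=0.4$ it is about $0.45$.

### Outline of the paper

Section 2 discusses earlier work. Section 3 gives the assumptions and the eigenvalue limits. Section 4 states the large deviation theorems, and Section 5 applies them to standard statistics. Section 6 describes the cases that are not covered. The main proofs are in the appendices.

## 2. Related literature

### Bounded spectral densities

Bryc and Dembo [9] treat sums of squares. Bercu, Gamboa and Rouault [5] treat general Toeplitz forms under conditions on the extreme eigenvalues, and show that these eigenvalues create linear pieces in the rate function. Appendix E adapts their argument. Sharp asymptotics are given in [4]. Bercu, Bony and Bruneau [3] complete the theory for continuous $f$ and $g$ in dimension one, by proving that the extreme eigenvalues converge to those of a product of half-line operators. This is the closest earlier result. For continuous symbols, the role of quarter-plane operators in the study of multilevel finite sections is classical [7, Chapter 8].

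### Singular symbols

Fox and Taqqu [13] prove a central limit theorem for $d=1$ and $\alpha+\beta<1/2$; see [15] for a survey. Böttcher and Virtanen [8] find the asymptotic norm of one Toeplitz matrix with a pole. Rambour [21] finds the asymptotic norm of $T_n(f)T_n(g)$ for positive symbols with $d=1$ and $0<\alpha,\beta<1$, motivated by large deviations. His setting lies within our second regime. The likelihood ratio leads to the different matrix $T_n(f)^{-1}T_n(g)$, for which see [22, 23, 25].

Simas and Wallin [24] control exceptional eigenvalues by splitting a singular multilevel Toeplitz matrix into a low-frequency part of small effective rank and a part bounded in norm. We use a split of this type at frequencies of order $1/n$.

### Whittle estimation

Under long memory, Whittle's estimator is asymptotically normal [12] and attains the Fisher bound [11]. Kakizawa [20] proves efficiency in the sense of Bahadur [2] for regular short-memory models. Equation (1.1) shows that this property can fail under long memory. Guyon [17] identifies the edge bias of the Whittle contrast in dimensions $d\ge2$.

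## 3. Stationary random fields and singular symbols

This section fixes the notation and states the matrix result on which the rest of the paper depends.

### 3.1 Quadratic forms on cubic grids

Let $\mathbb T^d=[-\pi,\pi]^d$ be the torus, $\nu$ its normalized Lebesgue measure, and $|\theta|$ the distance to the origin. A *sequence* $v$ on $\mathbb Z^d$ always has an integrable Fourier transform $\hat v(\theta)=\sum_xv_xe^{ix\cdot\theta}$. We write
$$
h[u,v]=\int h\,\hat u\,\overline{\hat v}\,d\nu,\qquad h[v]=h[v,v].
$$
Put $\Lambda_n=\{1,\dots,n\}^d$ and $N=n^d$, and let $P_n$ be multiplication by $1_{\Lambda_n}$. For real even $h\in L^1$, the matrix $T_n(h)$ has entries $\int e^{i(x-y)\cdot\theta}h\,d\nu$, for $x,y\in\Lambda_n$.

Let $X$ be a centered real stationary Gaussian field with spectral density $f$. Its restriction $X^{(n)}$ to $\Lambda_n$ has covariance matrix $T_n(f)$. We study
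$$
W_n(g)=\frac1N\,X^{(n)\top}T_n(g)X^{(n)}=\int gI_n\,d\nu,\qquad
I_n(\theta)=\frac1N\Big|\sum_{x\in\Lambda_n}X_xe^{ix\cdot\theta}\Big|^2 .
$$

**Definition 3.1.** A *weight of order* $\sigma$ is a continuous function $w:(0,\pi\sqrt d]\to(0,\infty)$ such that $w(tr)/w(r)\to t^{-\sigma}$ as $r\downarrow0$, for every $t>0$. We also write $w$ for the function $w(|\theta|)$.

The class $\mathcal S(w)$ consists of the real even functions $h$ that are continuous on $\mathbb T^d\setminus\{0\}$ and satisfy
$$
h(\theta)/w(|\theta|)-h_0(\theta/|\theta|)\to0\qquad(\theta\to0)
$$
for some continuous function $h_0$ on the unit sphere. The function $h_0$ may vanish. We set $h_\infty(\xi)=h_0(\xi/|\xi|)|\xi|^{-\sigma}$.

**Assumption 3.2.** There are a weight $w_f$ of order $\alpha\in(-1,d)$ and a constant $c>0$ such that $f\in\mathcal S(w_f)$ and $f\ge cw_f$. The function $g$ is real, even, continuous off the origin and not identically zero. One of the following holds.

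- **(B)** *Balanced regime.* We have $\alpha<1$ and $g\in\mathcal S(w_g)$, where $w_g=1/w_f$. Put $\beta=-\alpha$ and $a_n=1$.
- **(L)** *Low-frequency regime.* We have $g\in\mathcal S(w_g)$ for a weight of order $\beta\in(-1,d)$, and $\alpha+\beta>0$. Put $a_n=w_f(1/n)w_g(1/n)$.
- **(S)** *Surface regime.* We have $\alpha>1$ and $|g|\le C|\theta|^s$ for some $s>1$. Put $a_n=w_f(1/n)/n$.

Each regime is preserved by $g\mapsto-g$. Regime (B) includes the case $fg\to0$ at the origin, with $g_0=0$.

### 3.2 Limits of the extreme eigenvalues

Let $\lambda_n(g)$ be the positive part of the largest eigenvalue of $T_n(f)^{1/2}T_n(g)T_n(f)^{1/2}$. Three constants describe its limit. The *corner constant* is
$$
\lambda_{\rm c}(g)=\max_E\ \sup\{g[1_EU]:U\text{ finitely supported},\ (1/f)[U]\le1\},
$$
where $E$ ranges over the $2^d$ closed orthants of $\mathbb Z^d$.

The other two constants are defined on the cube $\mathcal C=[0,1]^d$. Write $d\bar\xi=(2\pi)^{-d}d\xi$ and $\hat\phi(\xi)=\int\phi(x)e^{ix\cdot\xi}dx$. Let $\mathcal B$ be the set of functions $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^d)$ and $\int|\hat\phi|^2f_\infty^{-1}d\bar\xi\le1$. Let $\mathcal F_j$ be the union of the two faces of $\mathcal C$ orthogonal to the coordinate vector $e_j$. Define
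$$
\kappa(g)=\sup_{\phi\in\mathcal B}\int g_\infty|\widehat{1_{\mathcal C}\phi}|^2d\bar\xi,\qquad
\kappa_\partial(g)=\sup_{\phi\in\mathcal B}\sum_{j=1}^dc_j(g)\int_{\mathcal F_j}|\phi|^2dS,
$$
where
$$
c_j(g)=\frac1{2\pi}\int_{-\pi}^\pi\frac{g(te_j)}{|1-e^{it}|^2}\,dt .
$$
All three constants are nonnegative. We have $\kappa(g)>0$ if $g_0>0$, and $\kappa_\partial(g)>0$ if every $c_j(g)$ is positive.

**Theorem 3.3.** *Suppose Assumption 3.2 holds. The following limits exist and are finite.*

- **(a)** *In regime* (B), $\lambda_n(g)\to\max\{\lambda_{\rm c}(g),\kappa(g)\}$.
- **(b)** *In regime* (L), $\lambda_n(g)/a_n\to\kappa(g)$.
- **(c)** *In regime* (L), *if $g_0<0$ on the whole sphere, then* $\lambda_n(g)\to\lambda_{\rm c}(g)$.
- **(d)** *In regime* (S), $\lambda_n(g)/a_n\to\kappa_\partial(g)$.

In part (c) the norm of the matrix diverges, yet the top of its spectrum converges without normalization.

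## 4. Large deviations of the quadratic form

Write $m=\int fg\,d\nu$. We first consider the cases in which the top eigenvalue stays bounded.

**Theorem 4.1.** *Suppose that part* (a) *or* (c) *of Theorem 3.3 applies, and let $\lambda=\lim\lambda_n(g)$. Then $m\in[-\infty,\infty)$, and for every $x>m$,*
$$
\lim_{n\to\infty}\frac1N\log\mathbb P(W_n(g)\ge x)=-R_g(x),
$$
*where, with $1/0=\infty$,*
$$
R_g(x)=\frac12\sup_{0\le t<1/\lambda}\Big\{tx+\int\log(1-tfg)\,d\nu\Big\}.
$$
*In regime* (B), *$W_n(g)$ satisfies the large deviation principle with speed $N$. Its rate function is $R_g(x)$ for $x\ge m$ and $R_{-g}(-x)$ for $x\le m$.*

When the eigenvalues are unbounded, the speed is reduced and the rate function is piecewise linear.

**Theorem 4.2.** *Suppose that regime* (L) *holds with $\alpha+\beta<d$, and put $\kappa_\pm=\kappa(\pm g)$. Alternatively, suppose that regime* (S) *holds, and put $\kappa_\pm=\kappa_\partial(\pm g)$. Then $W_n(g)$ satisfies the large deviation principle with speed $N/a_n$. Its rate function vanishes at $m$ and equals*
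$$
\frac{x-m}{2\kappa_+}\quad(x>m),\qquad \frac{m-x}{2\kappa_-}\quad(x<m),
$$
*where a zero denominator gives $+\infty$.*

**Remark 4.3.** In regime (B), the condition $f\ge cw_f$ may be replaced by $f\ge0$ and $fg\not\equiv0$. Indeed, $|(f+\varepsilon w_f)^{1/2}-f^{1/2}|\le(\varepsilon w_f)^{1/2}$. By (A.2) and Lemma A.1 below, passing to $f+\varepsilon w_f$ therefore changes $\lambda_n(g)$ by $O(\sqrt\varepsilon)$, uniformly in $n$. Hence $\lambda_n(g)$ still converges, and the proof of Theorem 4.1 applies with its limit. Taking $w_f=1$ covers all continuous symbols in every dimension.

Now let $d=1$ and $f\sim c|\theta|^{-\alpha}$, $g\sim c'|\theta|^{-\beta}$, with $f$ positive off the origin and $\alpha$, $\beta$, $\alpha+\beta$ all less than one. If $\alpha+\beta>0$, regime (L) holds. Otherwise the preceding extension applies with $w_f(r)=r^{-\sigma}$, for any $\sigma\in[\alpha,-\beta]\cap(-1,1)$. Thus no exponent is excluded in dimension one.

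## 5. Standard statistics and models

### 5.1 Sample autocorrelations

Let $\alpha>0$ and $k\ne0$. Write $\rho(k)$ for the correlation at lag $k$, and $\hat\rho_n(k)=W_n(\cos k\cdot\theta)/W_n(1)$ for its estimator. The function $g=\cos k\cdot\theta-r$ is in regime (L), with $w_g=1$ and $g_0=1-r$. For $\rho(k)<r<1$, Theorem 4.2 gives
$$
\frac{w_f(1/n)}N\log\mathbb P(\hat\rho_n(k)\ge r)\longrightarrow-\frac{\operatorname{Var}(X_0)\,(r-\rho(k))}{2(1-r)\,\kappa(1)}.
$$
For $r<\rho(k)$, Theorem 4.1 gives $N^{-1}\log\mathbb P(\hat\rho_n(k)\le r)\to-R_{-g}(0)$. Overestimation and underestimation thus occur at different speeds.

### 5.2 The Whittle contrast

Put $\omega^2=\sum_j|1-e^{i\theta_j}|^2$ and $f=\omega^{-2\delta}$. At the true parameter, the random part of the Whittle contrast is $W_n(1/f)$.

**Proposition 5.1.** *Let $d=1$ and $|\delta|<1/2$. Then $\lambda_n(1/f)\to\sec^2\pi\delta$. The rate function of $W_n(1/f)$ at speed $n$ is infinite for $x\le0$, and otherwise equals*
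$$
\begin{cases}\frac12(x-1-\log x),&x\sin^2\pi\delta\le1,\\[2pt]
\frac12(x\cos^2\pi\delta+\log\sin^2\pi\delta),&x\sin^2\pi\delta>1.\end{cases}
$$

For $d\ge2$ and $1/2<\delta<d/2$, regime (S) applies instead, and the upper tail has speed $n^{d+1-2\delta}$. For the lattice free field, where $\delta=1$ and $d\ge3$, this is the surface order $n^{d-1}$.

### 5.3 The Whittle estimator

Let $\psi=\log\omega^2-\int\log\omega^2d\nu$; the integral vanishes when $d=1$. Consider the model
$$
f=\varsigma^2f_*e^{-\delta\psi},
$$
where $f_*$ is known, even, continuous and positive, and $\varsigma$ and $\delta$ are unknown. After profiling out $\varsigma$, Whittle's estimator $\hat\delta_n$ minimizes
$$
x\mapsto\int e^{x\psi}f_*^{-1}I_n\,d\nu,\qquad x>-d/2 .
$$
Almost surely this function is strictly convex and diverges at both ends, so the minimizer is unique.

Put $\Phi(y)=ye^{-y}$ and $h_\varepsilon=\Phi(-\varepsilon\psi)/f$. The derivative of the criterion at $\delta+\varepsilon$ is a positive multiple of $-W_n(h_\varepsilon)/\varepsilon$. Hence, for $\varepsilon\neq0$ and $\delta+\varepsilon>-d/2$,
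$$
\{(\hat\delta_n-\delta)/\varepsilon\ge1\}=\{W_n(h_\varepsilon)\ge0\}.\tag{5.1}
$$
Moreover $\int fh_\varepsilon\,d\nu<0$, because $\Phi(y)<y$ for $y\ne0$ and $\int\psi\,d\nu=0$.

**Theorem 5.2.** *Let $d=1$ and $|\delta|<1/2$. For $\varepsilon\ne0$ with $\delta+\varepsilon>-1/2$,*
$$
\lim_{n\to\infty}\frac1n\log\mathbb P\big((\hat\delta_n-\delta)/\varepsilon\ge1\big)=-J(\varepsilon),
$$
*where*
$$
J(\varepsilon)=\frac12\sup_{0\le t<1/\lambda_{\rm c}(h_\varepsilon)}\int\log\{1-t\Phi(-\varepsilon\psi)\}\,d\nu .
$$
*Furthermore,*
$$
\lim_{\varepsilon\uparrow0}\frac{J(\varepsilon)}{\varepsilon^2}=\frac{\pi^2}{12},\qquad
\lim_{\varepsilon\downarrow0}\frac{J(\varepsilon)}{\varepsilon^2}=\frac{\pi^2}{12}\big\{1-(1-e\cos^2\pi\delta)_+^2\big\}.
$$

This proves (1.1). The loss comes only from overestimation, and it does not depend on $f_*$. In higher dimensions the speed itself can be lost.

**Corollary 5.3.** *Let $d\ge2$ and $f_*=1$. For every $\delta\in(1/2,d/2)$ with at most one exception, and every sufficiently small $\varepsilon>0$,*
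$$
\lim_{n\to\infty}n^{-(d+1-2\delta)}\log\mathbb P(|\hat\delta_n-\delta|\ge\varepsilon)\in(-\infty,0).
$$

*Proof.* For small $|\varepsilon|$, the function $h_\varepsilon$ is in regime (S). It has $c_j(h_\varepsilon)=-\varepsilon\varsigma^{-2}G'(\delta+\varepsilon)$, where
$$
G(x)=\frac1{2\pi}\int_{-\pi}^{\pi} e^{x\psi(te_1)}|1-e^{it}|^{-2}dt,\qquad x>\tfrac12 .
$$
The function $G$ is strictly convex, so $G'$ has at most one zero. If $G'(\delta)\ne0$, one of the constants $\kappa_\partial(h_{\pm\varepsilon})$ is positive. Apply Theorem 4.2 and (5.1). ∎

## 6. Discussion

The tails of a Toeplitz form depend on the law of $fg$ and on one further constant for each tail. That constant comes from a corner of the grid, from the whole cube or from its faces. It records effects of the observation window that the central limit theorem does not see, and it explains the inefficiency in (1.1).

In dimensions $d\ge2$ we have not treated the borders between the regimes, namely $\{\beta=-1,\alpha\ge1\}$ and $\{\alpha=1,\beta\le-1\}$. We expect logarithmic corrections to the speed there. Spectral densities with $\alpha\le-1$ are covered only when Remark 4.3 applies. Observation windows other than cubes are also left open.

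# Appendices

## Standing setup

Constants $C$ do not depend on $n$. A weight of order $\sigma$ satisfies Potter's bound [6, Theorem 1.5.6]: for every $\varepsilon>0$,
$$
w(r)/w(r')\le C_\varepsilon\max\{(r/r')^{-\sigma-\varepsilon},(r/r')^{-\sigma+\varepsilon}\}.\tag{A.1}
$$

For $z\in L^2(\nu)$, define $U$ by $\hat U=f^{1/2}z$. The map $R:z\mapsto P_nU$ satisfies $RR^*=T_n(f)$. Thus $R^*T_n(g)R$ and $T_n(g)T_n(f)$ have the same nonzero eigenvalues, and
$$
\lambda_n(g)=\sup\{g[P_nU]:\hat U=f^{1/2}z,\ \|z\|\le1\}.\tag{A.2}
$$
When $f>0$, we have $\|z\|^2=(1/f)[U]$. Translating a finitely supported $U$ to a corner of $\Lambda_n$ gives
$$
\liminf\lambda_n(g)\ge\lambda_{\rm c}(g).\tag{A.3}
$$

For $\eta\in C_c^\infty(\mathbb R^d)$, let $\eta_n(x)=\eta(x/n)$ for $x\in\mathbb Z^d$. Summation by parts gives, for every $k$,
$$
|\hat\eta_n(\theta)|\le C_kN(1+n|\theta|)^{-k}.\tag{A.4}
$$
We write $h(D)$ for the Fourier multiplier with symbol $h$. A family of sequences $v_n$ is called *$w$-escaping* if
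$$
\sup_nw[v_n]<\infty\qquad\text{and}\qquad\int_{|\theta|\le M/n}w|\hat v_n|^2d\nu\to0\quad\text{for every }M.
$$

## Roadmap of the proofs

Appendix A shows that escaping sequences cannot exceed the corner constant. Appendix B analyzes frequencies of order $1/n$ and proves parts (a) and (b) of Theorem 3.3. Appendices C and D prove parts (c) and (d). Appendix E passes from eigenvalues to probabilities. Appendix F computes the constants of the fractional model.

## A. Weighted projections and localization at the corners

**Lemma A.1.** *If $w$ has order $\sigma\in(-1,1)$, then $w[1_BU]\le Cw[U]$ for every product $B$ of finite or infinite integer intervals.*

*Proof.* By the Hunt–Muckenhoupt–Wheeden theorem [19], the Riesz projection is bounded on $L^2(\mathbb T,p)$, with a bound depending only on
$$
\sup_I\ |I|^{-2}\int_Ip\int_Ip^{-1},
$$
the supremum being over arcs. Fix all coordinates of $\theta$ but one, so that $p(t)=w(\sqrt{t^2+b^2})$. Let $t_*=\sup_I|t|$ and $|\sigma|<\tau<1$. By (A.1), $p(t)^{\pm1}\le Cp(t_*)^{\pm1}(t_*/|t|)^\tau$ on $I$. The average of $(t_*/|t|)^\tau$ over $I$ is bounded uniformly in $I$, so the supremum is bounded uniformly in $b$.

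Restriction to an interval is a difference of two Riesz projections conjugated by modulations. Apply the one-dimensional bound in each coordinate. ∎

**Lemma A.2.** *Let $w$ have order in $(-d,d)$, and let $h\in\mathcal S(w)$ satisfy $h\ge cw$. If $v_n$ is $w$-escaping and $\eta\in C_c^\infty$, then*
$$
\|h^{1/2}(D)(\eta_nv_n)-\eta_n\,h^{1/2}(D)v_n\|_{\ell^2}\to0 .
$$

*Proof.* The Fourier transform of the difference is obtained by applying the kernel
$$
\hat\eta_n(\theta-\theta')\big\{\sqrt{h(\theta)/h(\theta')}-1\big\}
$$
to $z_n=h^{1/2}\hat v_n$, which is bounded in $L^2$. By (A.1), there is $\tau<d$ such that
$$
h(\theta)/h(\theta')\le C\max\{|\theta|/|\theta'|,|\theta'|/|\theta|\}^\tau .
$$
Fix $M\ge4$ and split the kernel into four parts. In each we use (A.4) with large $k$.

1. On $|\theta'|\le M/n$, the Hilbert–Schmidt norm is at most $C_M$, as one sees by rescaling by $n$ and using $\tau<d$. This part acts on $1_{|\theta'|\le M/n}z_n$, which tends to zero.
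2. On $|\theta'|>M/n$ and $|\theta|<1/n$, the same rescaling shows that the Hilbert–Schmidt norm tends to zero as $M\to\infty$, uniformly in $n$.
3. On $|\theta'|>M/n$, $|\theta|\ge1/n$ and $|\theta-\theta'|>\sqrt M/n$, the ratio $h(\theta)/h(\theta')$ is at most $C(1+n|\theta-\theta'|)^d$. By Schur's test, the norm tends to zero as $M\to\infty$, uniformly in $n$.
4. On the remaining set, $|\theta-\theta'|\le|\theta'|/\sqrt M$. There $h(\theta)/h(\theta')\to1$ uniformly as $M\to\infty$. Near the origin this follows from the uniform convergence theorem for regularly varying functions and the continuity of $h_0>0$. Elsewhere it follows from uniform continuity. Schur's test applies again.

Let $n\to\infty$ and then $M\to\infty$. ∎

The next argument is a form of IMS localization [10, Chapter 3].

**Proposition A.3.** *Suppose that* (B) *or* (L) *holds. Let $U_n$ be $(1/w_f)$-escaping with $(1/f)[U_n]=1$, and let $u_n=P_nU_n$ be $w_g$-escaping. Then $\limsup g[u_n]\le\lambda_{\rm c}(g)$.*

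*Proof.* Choose real functions $\eta^1,\dots,\eta^{2^d}\in C_c^\infty$ such that $\zeta=\sum_j(\eta^j)^2$ is at most one and equals one on $\mathcal C$. Take each $\eta^j$ supported in a product of intervals $(-1,\frac23)$ or $(\frac13,2)$. Then $\eta_n^ju_n=1_{E_j}\eta_n^jU_n$ for a translate $E_j$ of an orthant. Hence
$$
\sum_jg[\eta^j_nu_n]\le\lambda_{\rm c}(g)\sum_j(1/f)[\eta^j_nU_n].
$$
By Lemma A.2 with $h=1/f$, the last sum is at most $1+o(1)$.

Now let $h\in\mathcal S(w_g)$ with $h\ge cw_g$. Apply Lemma A.2 first to each $\eta^j$ and then to $\zeta$. Since $\zeta_nu_n=u_n$,
$$
\sum_jh[\eta^j_nu_n]=\langle\zeta_nh^{1/2}(D)u_n,h^{1/2}(D)u_n\rangle+o(1)=h[u_n]+o(1).
$$
The function $g=(g+Cw_g)-Cw_g$ is a difference of two such functions. Therefore $\sum_jg[\eta_n^ju_n]=g[u_n]+o(1)$. ∎

## B. The continuum limit at low frequencies

Identify $L^2(\nu)$ isometrically with $L^2(n\mathbb T^d)\subset L^2(\mathbb R^d,d\bar\xi)$ through $z\mapsto N^{-1/2}z(\xi/n)$. In regimes (B) and (L), the map $z\mapsto a_n^{-1/2}w_g^{1/2}\widehat{P_nU}$ becomes an operator $K_n$ with kernel
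$$
\Big(\frac{w_g(|\xi|/n)}{w_g(1/n)}\Big)^{1/2}D_n(\xi-\xi')\Big(\frac{f(\xi'/n)}{w_f(1/n)}\Big)^{1/2},\qquad
D_n(\xi)=\frac1N\sum_{x\in\Lambda_n}e^{ix\cdot\xi/n}.
$$
The kernel is zero unless $\xi,\xi'\in n\mathbb T^d$. It converges almost everywhere to
$$
K(\xi,\xi')=|\xi|^{-\beta/2}\,\widehat{1_{\mathcal C}}(\xi-\xi')f_\infty(\xi')^{1/2}.
$$
The multipliers $q_n(\xi)=(g/w_g)(\xi/n)$, extended by zero, converge boundedly almost everywhere to $q(\xi)=g_0(\xi/|\xi|)$. By (A.2),
$$
\lambda_n(g)/a_n=\sup_{\|z\|\le1}\langle K_n^*q_nK_nz,z\rangle .
$$
Once $K$ is known to be bounded, $\kappa(g)$ is the same supremum for $K^*qK$, by the substitution $\hat\phi=f_\infty^{1/2}z$. Write $1_M$ for multiplication by the indicator of $\{|\xi|\le M\}$.

**Lemma B.1.** *For every $M$, we have $K_n1_M\to K1_M$ and $1_MK_n\to1_MK$ in Hilbert–Schmidt norm. In regime* (B), *the $K_n$ are uniformly bounded, and $K_n\to K$ and $K_n^*\to K^*$ strongly. In regime* (L), *$K$ is compact and $\|K_n-K\|\to0$.*

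*Proof.* For $n\ge M$, $|\xi'|\le M$ and $\xi\in n\mathbb T^d$, we have $|D_n(\xi-\xi')|\le C_M\prod_j(1+|\xi_j|)^{-1}$. The functions $|\xi|^{-\beta\pm\varepsilon}\prod_j(1+|\xi_j|)^{-2}$ are integrable for small $\varepsilon$, because $-1<\beta<d$. The functions $|\xi'|^{-\alpha\pm\varepsilon}$ are locally integrable. The first limit follows from (A.1) and dominated convergence. The second follows by exchanging $\alpha$ and $\beta$.

In regime (B), Lemma A.1 gives $\sup_n\|K_n\|<\infty$. Both strong limits then follow from the density of compactly supported functions.

In regime (L), choose $\sigma\in(-\beta,\alpha)\cap(-1,1)$. By (A.1), there is $\varepsilon>0$ such that, for $n|\theta|\ge1$,
$$
w_g|\theta|^{-\sigma}\le Cw_g(1/n)n^\sigma(n|\theta|)^{-\varepsilon},\qquad
f|\theta|^\sigma\le Cw_f(1/n)n^{-\sigma}(n|\theta|)^{-\varepsilon}.
$$
Lemma A.1 for the weight $|\theta|^\sigma$ gives $\|(1-1_M)K_n(1-1_M)\|\le CM^{-\varepsilon}$. The other three blocks converge in Hilbert–Schmidt norm. Hence $K_n$ converges in norm to a compact operator, whose kernel is $K$. ∎

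*Proof of Theorem 3.3(b).* Since $K$ is compact and $q_n\to q$ strongly, $K_n^*q_nK_n\to K^*qK$ in norm. ∎

*Proof of Theorem 3.3(a).* The self-adjoint operators $K_n^*q_nK_n$ are uniformly bounded and converge strongly to $K^*qK$. Together with (A.3), this gives $\liminf\lambda_n\ge\max\{\lambda_{\rm c},\kappa\}$.

Suppose that $\lambda_n\to\lambda>\kappa$ along a subsequence. Take unit eigenvectors $z_n$, and pass to a further subsequence with weak limit $z$. Then $K^*qKz=\lambda z$, so $z=0$.

Put $y_n=K_nz_n$. Since $1_MK_n$ converges in norm to a compact operator, $1_My_n\to0$ for every $M$. Thus $q_ny_n\to0$ weakly. By the same compactness,
$$
1_Mz_n=\lambda_n^{-1}(K_n1_M)^*q_ny_n\to0 .
$$
The sequences $U_n$ and $P_nU_n$ associated with $z_n$ are therefore escaping. Proposition A.3 gives $\lambda\le\lambda_{\rm c}$. ∎

## C. The bounded end of an unbounded spectrum

Assume regime (L), and fix $\sigma\in(-1,1)$ with $\sigma>-\beta$. We first prove an interpolation inequality.

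**Lemma C.1.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $n$ and all $U$,*
$$
|\theta|^\sigma[P_nU]\le\varepsilon\,w_g[P_nU]+C_\varepsilon(1/f)[U].
$$

*Proof.* Halve each side of $\Lambda_n$, and let $B$ be one of the resulting $2^d$ boxes. Let $(AU)_x$ be the average of $U$ over the lattice cube of side $L$ that has a vertex at $x$ and extends, in each coordinate, in the direction from $B$ to the opposite half. The symbol $a$ of $A$ satisfies $|a|\le1$ and $|1-a|\le CL|\theta|$. As $L\to\infty$, it tends to zero uniformly outside any neighborhood of the origin.

Choose an integer $k\ge1$ with $2k+\sigma>\alpha$, and put $S=I-(I-A)^k$. The symbol of $S$ is bounded by $2^k|a|$. For $n\ge4kL$, the values of $SU$ on $B$ depend only on $P_nU$. Hence
$$
1_BU=1_B(I-A)^kU+1_BSP_nU .
$$
By Lemma A.1,
$$
|\theta|^\sigma[1_BU]\le C_L(1/f)[U]+C\sup_\theta\frac{|\theta|^\sigma|a|^2}{w_g}\;w_g[P_nU].
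$$
The function $|\theta|^\sigma/w_g$ is bounded and vanishes at the origin. The supremum thus tends to zero as $L\to\infty$. Summing over the boxes proves the lemma. ∎

The second lemma detects escaping sequences by testing against smooth functions.

**Lemma C.2.** *Let $w$ have order $\tau\in(-d,d)$, and let $h\in\mathcal S(w)$, with $h_0$ strictly positive or strictly negative. Let $v_n$ be supported in $\Lambda_n$, with $w[v_n]\le C$. Suppose that*
$$
h[v_n,\phi_n]=o\big(\sqrt{Nw(1/n)}\big)\qquad\text{for every }\phi\in C_c^\infty((0,1)^d).
$$
*Then $v_n$ is $w$-escaping.*

*Proof.* Put $F_n(\xi)=(w(1/n)/N)^{1/2}\hat v_n(\xi/n)$ and $p_n(\xi)=w(|\xi|/n)/w(1/n)$. Then
$$
\int_{n\mathbb T^d}p_n|F_n|^2d\bar\xi=w[v_n].
$$
Choose $\eta\in C_c^\infty$ equal to one on $\mathcal C$. We have $v_n=\eta_nv_n$ and $(x_j/n)v_n=(x_j\eta)_nv_n$. By (A.4), $F_n$ and $\partial_jF_n$ are therefore convolutions on $n\mathbb T^d$ of $F_n$ with kernels that decay rapidly, uniformly in $n$. The Cauchy–Schwarz inequality and (A.1) give $|F_n(\xi)|+|\nabla F_n(\xi)|\le C(1+|\xi|)^C$ on $\mathbb R^d$.

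Every subsequence thus has a further subsequence converging to some $F$, locally uniformly and as tempered distributions. The limit is the Fourier transform of a distribution supported in $\mathcal C$. By Fatou's lemma, $F\in L^2(|\xi|^{-\tau}d\xi)$. The hypothesis and dominated convergence give
$$
\int h_\infty F\,\overline{\hat\phi}\,d\bar\xi=\lim\frac{h[v_n,\phi_n]}{\sqrt{Nw(1/n)}}=0 .
$$
Contract the distribution slightly toward the center of $\mathcal C$, and mollify it. This produces functions $\phi\in C_c^\infty((0,1)^d)$ with $\hat\phi\to F$ in $L^2(|\xi|^{-\tau}d\xi)$. Hence $\int h_\infty|F|^2=0$, and $F=0$. So $F_n\to0$ locally uniformly, and $\int_{|\xi|\le M}p_n|F_n|^2\to0$. ∎

*Proof of Theorem 3.3(c).* Since $g_0<0$, we have $g\le-cw_g+C|\theta|^\sigma$. Lemma C.1 gives
$$
g[P_nU]\le-\tfrac c2\,w_g[P_nU]+C(1/f)[U].\tag{C.1}
$$
Thus $\lambda_n$ is bounded. By (A.3), it remains to show that any subsequential limit $\lambda>0$ is at most $\lambda_{\rm c}$.

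Along such a subsequence, choose $\mu_n$ supported in $\Lambda_n$ with $T_n(g)T_n(f)\mu_n=\lambda_n\mu_n$ and $f[\mu_n]=1$. Put $U_n=f(D)\mu_n$ and $u_n=P_nU_n=T_n(f)\mu_n$. Then $(1/f)[U_n]=1$ and $g[u_n]=\lambda_n$. By (C.1), $w_g[u_n]\le C$.

Let $\phi\in C_c^\infty((0,1)^d)$. For any weight $w$ of order below $d$, (A.1) and (A.4) give $w[\phi_n]\le CNw(1/n)$. By the Cauchy–Schwarz inequality,
$$
|f[\mu_n,\phi_n]|=|\langle u_n,\phi_n\rangle|\le C\sqrt{(1/w_g)[\phi_n]}\le Ca_n^{-1/2}\sqrt{Nw_f(1/n)},
$$
$$
|g[u_n,\phi_n]|=\lambda_n|\langle\mu_n,\phi_n\rangle|\le C\sqrt{(1/w_f)[\phi_n]}\le Ca_n^{-1/2}\sqrt{Nw_g(1/n)}.
$$
Since $a_n\to\infty$, Lemma C.2 shows that $\mu_n$ is $w_f$-escaping and $u_n$ is $w_g$-escaping. As $|\hat U_n|^2/w_f\le Cw_f|\hat\mu_n|^2$, the sequence $U_n$ is $(1/w_f)$-escaping. Proposition A.3 gives $\lambda\le\lambda_{\rm c}$. ∎

## D. The surface regime

*Proof of Theorem 3.3(d).* We may assume $1<s<\min\{2,\alpha\}$. We split $z$ in (A.2) at the frequency $M/n$, where $M\ge1$.

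*High frequencies.* For a sequence $V$ on $\mathbb Z$, Parseval's identity shows that $|t|^s[V]$ is comparable to $\sum_{x\ne y}|V_x-V_y|^2|x-y|^{-1-s}$. For an interval $I$, the sum of $|x-y|^{-1-s}$ over $x\in I$ and $y\notin I$ is uniformly bounded, because $s>1$. Hence, for $0<\rho\le1$,
$$
|t|^s[1_IV]\le C\big(|t|^s[V]+\sup_x|V_x|^2\big)\le C\rho^{1-s}(\rho+|t|)^s[V].
$$
The last step applies the Cauchy–Schwarz inequality to the inversion formula. Sum this bound over the lattice lines in each coordinate direction, and use $|g|\le C\sum_j|\theta_j|^s$. This gives
$$
|g|[P_nU]\le C\rho^{1-s}(\rho+|\theta|)^s[U].
$$
Since $s<\alpha$, (A.1) gives $|\theta|^sf\le Cn^{-s}w_f(1/n)$ for $|\theta|\ge1/n$. Taking $\rho=M/n$, we obtain
$$
|g|[P_nU]\le CM^{1-s}a_n\|z\|^2\qquad\text{if }z=0\text{ on }\{|\theta|\le M/n\}.\tag{D.1}
$$

*Low frequencies.* After the rescaling of Appendix B, the form $a_n^{-1}g[P_nU]$ has kernel $\{f(\xi/n)f(\xi'/n)\}^{1/2}G_n(\xi,\xi')/w_f(1/n)$, where
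$$
G_n(\xi,\xi')=n^{1-d}\int g(\theta)\prod_{i=1}^dd_n(\theta_i-\xi_i/n)\,\overline{d_n(\theta_i-\xi_i'/n)}\,d\nu(\theta)
$$
and $d_n(t)=\sum_{x=1}^ne^{ixt}$. For $|\xi|\le M$ we have $|d_n(t-\xi_i/n)|\le C_Mn/(1+n|t|)$.

Consider the part of the torus where $|\theta_j|=\max_i|\theta_i|$. Substitute $\theta_j=t$, and $\theta_i=y_i/n$ for $i\ne j$. The powers of $n$ cancel. For $|\xi|,|\xi'|\le M$, the integrand is bounded by the integrable function $C_M|t|^{s-2}\prod_{i\ne j}(1+|y_i|)^{-2}$.

For fixed $t\ne0$ and $y$, we have $g(\theta)\to g(te_j)$, and the $j$th factor equals
$$
\frac{(e^{int-i\xi_j}-1)(e^{-int+i\xi_j'}-1)}{|1-e^{it}|^2}+o(1).
$$
The terms containing $e^{\pm int}$ vanish in the limit by the Riemann–Lebesgue lemma. This leaves $c_j(g)\{1+e^{-i(\xi_j-\xi_j')}\}$. By Plancherel's theorem, each other coordinate $l$ contributes $\int_0^1e^{-ix(\xi_l-\xi_l')}dx$. Thus, boundedly on $|\xi|,|\xi'|\le M$,
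$$
G_n(\xi,\xi')\to\sum_jc_j(g)\int_{\mathcal F_j}e^{-ix\cdot(\xi-\xi')}dS(x).
$$
By (A.1), the kernel restricted to this set converges in Hilbert–Schmidt norm. The limiting form is $\sum_jc_j(g)\int_{\mathcal F_j}|\phi|^2dS$, where $\hat\phi=f_\infty^{1/2}z$. Let $\kappa_M$ be its supremum over $\|z\|\le1$ with $z=1_Mz$. By density, $\kappa_M\uparrow\kappa_\partial(g)$.

*Conclusion.* Applying both steps to $|g|$ with $M=1$ gives $|g|[P_nU]\le Ca_n\|z\|^2$ for every $z$. By (D.1) and the Cauchy–Schwarz inequality for the form $|g|[\cdot,\cdot]$,
$$
\limsup_n|\lambda_n(g)/a_n-\kappa_M|\le CM^{(1-s)/2}.
$$
Let $M\to\infty$. ∎

## E. From eigenvalues to tail probabilities

Let $\ell_1\ge\dots\ge\ell_N$ be the eigenvalues of $T_n(f)^{1/2}T_n(g)T_n(f)^{1/2}$. Then $NW_n(g)$ has the law of $Q=\sum_j\ell_jZ_j^2$, with independent standard Gaussian variables $Z_j$. Put $Q'=Q-\ell_1Z_1^2$.

We use two results from [14].

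1. For $h\in L^1$, the sequence $T_n(h)$ is generalized locally Toeplitz with symbol $h$. This class is closed under products and under continuous functions of Hermitian members, with the corresponding operations on symbols. The eigenvalue distribution of a Hermitian member converges to the law of its symbol.
2. For $p\ge1$, the Schatten norm satisfies $\|T_n(h)\|_p\le N^{1/p}\|h\|_{L^p(\nu)}$. For $d=1$ this is due to Avram [1].

By the first result, the empirical law of the $\ell_j$ converges weakly to the law of $fg$ under $\nu$. By the second and Hölder's inequality,
$$
\frac1N\sum_j|\ell_j|^r\le C\qquad\text{if }f\in L^p,\ g\in L^q,\ \frac1r=\frac1p+\frac1q.\tag{E.1}
$$
We can always take $r=1/2$. In regimes (B) and (S), and in regime (L) with $\alpha+\beta<d$, we can take some $r\in(1,2]$. In those cases $m$ is finite and $N^{-1}\sum_j\ell_j\to m$.

*Proof of Theorem 4.1.* Weak convergence implies $fg\le\lambda$, so $m<\infty$. For $0\le t<1/\lambda$, put $L(t)=-\int\log(1-tfg)\,d\nu$. By (E.1),
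$$
\frac2N\log\mathbb E\,e^{tQ/2}=-\frac1N\sum_j\log(1-t\ell_j)\to L(t).
$$
Chernoff's inequality gives the upper bound. Since $\ell_1$ is bounded, the same limit holds with $Q'$ in place of $Q$.

The derivative $L'$ is strictly increasing on $(0,1/\lambda)$ and has limit $m$ at zero. Fix $t$ in this interval and put $y=L'(t)$. Tilt the law by $e^{tQ'/2}$. Then $Q'$ has weights $\ell_j/(1-t\ell_j)$, which are uniformly bounded for large $n$. Hence $Q'/N\to y$ in probability under the tilted law. Undoing the tilt gives, for every $\varepsilon>0$,
$$
\liminf\frac1N\log\mathbb P\big(Q'\ge N(y-\varepsilon)\big)\ge-\tfrac12\{ty-L(t)\}.\tag{E.2}
$$

There are three cases.

- If $L'(t_0)=x$ for some $t_0<1/\lambda$, apply (E.2) with $t\downarrow t_0$. The independent term $\ell_1Z_1^2/N$ tends to zero in probability, and the lower bound follows.
- If $L'<x$ throughout and $\lambda>0$, intersect the event in (E.2) with the independent event $\{\ell_1Z_1^2\ge N(x-y+\varepsilon)\}$. As $\varepsilon\downarrow0$, this gives the lower bound
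$$
-\tfrac12\{tx-L(t)\}-\tfrac12(1/\lambda-t)(x-y).
$$
The first term is at least $-R_g(x)$, and the second vanishes as $t\uparrow1/\lambda$.
- If $L'<x$ throughout and $\lambda=0$, then $L'(t)\to0$ and $L(t)\to-\infty$ as $t\to\infty$. Thus $x\ge0$ and $R_g(x)=\infty$, so there is nothing to prove.

In regime (B), the tail limit holds for both $g$ and $-g$. This gives the upper bound for closed sets. The function $R_g$ is convex, vanishes at $m$ and is positive to its right, so it is strictly increasing where it is finite. Subtracting the tails at $x$ and $x+\varepsilon$ gives the lower bound for open sets. ∎

*Proof of Theorem 4.2.* Here $a_n\to\infty$ and $a_n=o(N)$. Theorem 3.3, applied to $\pm g$, gives $\max_j|\ell_j|\le Ca_n$. For $0<t<1/\kappa_+$, (E.1) with $r\in(1,2]$ yields
$$
2\log\mathbb E\,e^{tQ/(2a_n)}\le\frac t{a_n}\sum_j\ell_j+C_t\sum_j\Big|\frac{\ell_j}{a_n}\Big|^r=\frac N{a_n}\{tm+o(1)\}.
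$$
Chernoff's inequality gives the upper bound for $\mathbb P(Q\ge Nx)$ when $x>m$.

Also $\mathbb EQ'/N\to m$ and $\operatorname{Var}Q'\le CNa_n^{2-r}=o(N^2)$. Therefore
$$
\mathbb P(Q\ge Nx)\ge\{1-o(1)\}\,\mathbb P\big(\ell_1Z_1^2\ge N(x-m+\varepsilon)\big).
$$
This gives the matching lower bound when $\kappa_+>0$. The same argument applies to $-g$, and the full principle follows as in the preceding proof. ∎

## F. Constants of the fractional model

Throughout, $d=1$ and $|\delta|<1/2$. By reflection, it suffices to consider the orthant $E=\{0,1,\dots\}$. The constant in the next lemma is the known norm of the Riesz projection for a power weight [16]. We include the Helson–Szegő argument [18].

**Lemma F.1.** *We have $\omega^{2\delta}[1_EU]\le\sec^2(\pi\delta)\,\omega^{2\delta}[U]$. For Schwartz functions $\phi$,*
$$
\int|\xi|^{2\delta}|\widehat{1_{[0,1]}\phi}|^2d\xi\le\sec^2(\pi\delta)\int|\xi|^{2\delta}|\hat\phi|^2d\xi .
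$$

*Proof.* By Lemma A.1 and density, we may take $U$ finitely supported. Put $F=\widehat{1_EU}$ and $G=\hat U-F$. The function $k=(1-e^{i\theta})^{2\delta}$ lies in the Hardy space $H^1$, so $\int F\overline Gk\,d\nu=0$. It satisfies $|k|=\omega^{2\delta}$ and $|\arg k|\le\pi|\delta|$. Consequently
$$
|\omega^{2\delta}-k\cos\pi\delta|\le|\sin\pi\delta|\,\omega^{2\delta}.
$$
In $L^2(\omega^{2\delta}d\nu)$ we obtain $|\langle F,G\rangle|\le|\sin\pi\delta|\,\|F\|\|G\|$. Hence $\|F+G\|^2\ge\cos^2(\pi\delta)\|F\|^2$, which is the first assertion.

With $k=(-i\xi)^{2\delta}$, the same argument applies on $\mathbb R$. It gives the same constant for restriction to a half-line, for functions in $C_c^\infty$ that vanish near its endpoint.

For the interval, the case $\delta=0$ is trivial. The operators for $\delta$ and $-\delta$ are adjoint, so assume $\delta<0$. Then $\int|\xi|^{2\delta}|\hat\phi|^2$ is a constant multiple of the Riesz energy
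$$
\iint\phi(x)\overline{\phi(y)}\,|x-y|^{-1-2\delta}dx\,dy .
$$
By dominated convergence, we may take $\phi\in C_c^\infty(\mathbb R\setminus\{0,1\})$. The Kelvin transform $\phi\mapsto|x|^{2\delta-1}\phi(1/x)$ preserves the energy. It turns restriction to $(0,1)$ into restriction to $(1,\infty)$, so the half-line bound applies. ∎

**Lemma F.2.** *In the model of Section 5.3, $\lambda_{\rm c}(1/f)\ge\sec^2\pi\delta$. Moreover,*
$$
\lim_{\varepsilon\uparrow0}\lambda_{\rm c}(h_\varepsilon)=0,\qquad\lim_{\varepsilon\downarrow0}\lambda_{\rm c}(h_\varepsilon)=e^{-1}\sec^2\pi\delta .
$$

*Proof.* The constants are unchanged by scaling $f$, so assume $f\sim\omega^{-2\delta}$ at the origin. Lemma A.1 gives $\lambda_{\rm c}(1/f)<\infty$. For $\varepsilon<0$, we have $\Phi(-\varepsilon\psi)\le|\varepsilon|\log4$. This proves the first limit.

*Upper bound as $\varepsilon\downarrow0$.* Since $\Phi\le e^{-1}$, for fixed small $r$ we have
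$$
\Phi(-\varepsilon\psi)\le e^{-1}1_{|\theta|<r}+C_r\varepsilon .
$$
Put $b_r=1_{|\theta|<r}/f$. Given $U$ with $(1/f)[U]\le1$, write $U=U'+U''$, where $\hat U'=1_{|\theta|\le\sqrt r}\hat U$. Lemma F.1 gives $b_r[1_EU']\le\sec^2\pi\delta+o(1)$ as $r\downarrow0$. For $-1<\sigma<2\delta$, Lemma A.1 gives
$$
b_r[1_EU'']\le Cr^{2\delta-\sigma}|\theta|^\sigma[U'']\le Cr^{(2\delta-\sigma)/2}.
$$
Both bounds are uniform in $U$. Let $\varepsilon\downarrow0$ and then $r\downarrow0$.

*Lower bounds.* Put $p=\frac12+\delta$ and $F_\rho=\{1-(1-\rho)e^{i\theta}\}^{-p}$ for $0<\rho<\frac12$. We have $|F_\rho|\le\rho^{-p}$, and the mean value theorem gives $|F_\rho-(1-e^{i\theta})^{-p}|\le C\rho|\theta|^{-p-1}$. Use the first bound for $|\theta|\le\rho$ and the second for $|\theta|>\rho$. Uniformly in $\rho$,
$$
F_\rho=1_{|\theta|>\rho}\,|\theta|^{-p}e^{i\pi p\operatorname{sgn}(\theta)/2}+O(1)\qquad\text{in }L^2(|\theta|^{2\delta}d\nu).
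$$

Choose
$$
\rho_\pm=\exp\Big(-\frac1{2\varepsilon}\pm\frac1{\sqrt\varepsilon}\Big),\qquad F=F_{\rho_-}-F_{\rho_+},\qquad\hat U=F+\sin(\pi\delta)\overline F .
$$
The Fourier coefficients of $F$ are supported on the positive integers, so $\widehat{1_EU}=F$. They decay exponentially, so $U$ may be used in the definition of $\lambda_{\rm c}$ after truncation.

The main term of $F$ is supported on $\rho_-<|\theta|\le\rho_+$ and has squared norm $A_\varepsilon=2/(\pi\sqrt\varepsilon)\to\infty$. On that set, $\Phi(-\varepsilon\psi)\to e^{-1}$ uniformly. Since $\cos\pi p=-\sin\pi\delta$,
$$
|e^{i\pi p/2}+\sin(\pi\delta)e^{-i\pi p/2}|^2=\cos^2\pi\delta .
$$
As $|h_\varepsilon|\le C|\theta|^{2\delta}$, the $O(1)$ errors are negligible. Thus
$$
(1/f)[U]\sim A_\varepsilon\cos^2\pi\delta,\qquad(1/f)[1_EU]\sim A_\varepsilon,\qquad h_\varepsilon[1_EU]\sim e^{-1}A_\varepsilon .
$$
Taking ratios proves both lower bounds. ∎

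*Proof of Proposition 5.1.* Lemmas F.1 and F.2 give $\kappa(1/f)\le\lambda_{\rm c}(1/f)=\sec^2\pi\delta$. Apply Theorems 3.3(a) and 4.1 with $fg=1$. The rate function is $\frac12\sup_{t<\cos^2\pi\delta}\{tx+\log(1-t)\}$, which is the stated formula. ∎

*Proof of Theorem 5.2.* For $\varepsilon>0$, we have $fh_\varepsilon\to0$ at the origin. Hence regime (B) holds, with $\kappa(h_\varepsilon)=0$.

For $\varepsilon<0$, we have $h_\varepsilon\sim-c|\theta|^{2(\delta+\varepsilon)}\log(1/|\theta|)$ with $c>0$. Here $\beta=-2(\delta+\varepsilon)\in(-1,1)$ and $\alpha+\beta=-2\varepsilon>0$, so Theorem 3.3(c) applies.

In both cases $\lambda_n(h_\varepsilon)\to\lambda_{\rm c}(h_\varepsilon)$. Equation (5.1) and Theorem 4.1 at $x=0$ give the formula for $J$.

Since $2\Phi\le2/e<1$, we have, uniformly for $t\in[0,2]$ and $y\in\mathbb R$,
$$
\log\{1-t\Phi(y)\}=-ty+(t-t^2/2)y^2+O(|y|^3).
$$
The series $\psi=-2\sum_{k\ge1}k^{-1}\cos k\theta$ gives $\int\psi^2d\nu=\pi^2/3$, and $\psi\in L^3$. Therefore
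$$
\frac1{2\varepsilon^2}\int\log\{1-t\Phi(-\varepsilon\psi)\}\,d\nu\longrightarrow\frac{\pi^2}{12}\{1-(1-t)^2\}
$$
as $\varepsilon\to0$, uniformly on $[0,2]$. The left side is concave in $t$, and for small $|\varepsilon|$ it is smaller at $t=2$ than at $t=1$. Values $t>2$ thus do not affect the supremum.

By Lemma F.2, the upper limit $1/\lambda_{\rm c}(h_\varepsilon)$ for $t$ tends to infinity as $\varepsilon\uparrow0$, and to $e\cos^2\pi\delta$ as $\varepsilon\downarrow0$. The limiting maximizers are $t=1$ and $t=\min\{1,e\cos^2\pi\delta\}$, respectively. This gives the two limits. ∎
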